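\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Edge-Critical Graphs, Non-constant Lists, and a Disproof of Mohar's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of maximum degree $k$ is edge-critical if it is not $k$-edge-colorable but becomes so when any edge is deleted. Mohar conjectured in 2001 that the edges of such a graph can be colored from any lists of size $k$, provided the lists are not all equal. In the language of Kaul and Mudrock, this says that its line graph is strongly chromatic-choosable. We disprove the conjecture for every $k \geq 4$. In fact, for each such $k$ we construct arbitrarily large edge-critical graphs that cannot be colored from lists in which every color appears only a bounded number of times.

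We also determine exactly when the conjecture holds for assignments that use two distinct lists. If $k \leq 3$, or if the two lists share at most $k/2$ colors, then a coloring always exists. In every other case there are counterexamples, and deciding whether a coloring exists is NP-complete. Our main tool is a construction that replaces a piece of a multigraph by one that imposes the same coloring constraints on the rest of the multigraph, but imposes none once any one of its edges is deleted.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, a \emph{graph} is finite and simple, while a \emph{multigraph} may have parallel edges but no loops. We write $[k]=\{1,\ldots,k\}$. The study of list coloring began with Vizing~\cite{V76} and with Erd\H{o}s, Rubin, and Taylor~\cite{ET79}, and we are concerned with its edge version. A \emph{$k$-assignment} $L$ for a multigraph $G$ gives each edge $e$ a set $L(e)$ of $k$ colors. We say $G$ is \emph{$L$-colorable} if it has a proper edge coloring in which each edge receives a color from its list. Otherwise $L$ is \emph{bad}. We call $L$ \emph{constant} when all of its lists are equal.

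\subsection{Chromatic-Choosability of Line Graphs}

The List Coloring Conjecture asserts that line graphs of multigraphs are chromatic-choosable. In other words, if the constant $k$-assignments for $G$ are not bad, then no $k$-assignment is bad. Galvin~\cite{G95} proved this for bipartite multigraphs, and Kahn~\cite{K96} proved it asymptotically for graphs. The corresponding conjecture for total colorings was recently disproved by Noel~\cite{N26}.

\subsection{Criticality and Mohar's Conjecture}

When a graph only just fails to be $k$-colorable, one may hope that constant lists are the sole obstruction. Stiebitz, Tuza, and Voigt~\cite{ST09} studied critical graphs with this property. Kaul and Mudrock~\cite{KM21} extended their notion by calling a graph $M$ \emph{strongly chromatic-choosable} if its vertices can be colored from all non-constant lists of size $\chi(M)-1$. They proved that such graphs are vertex-critical, and they used them to obtain sharp results on list coloring Cartesian products.

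A graph or multigraph $G$ with maximum degree $k$ and no isolated vertices is \emph{edge-critical} if $G$ is not $k$-edge-colorable but $G-e$ is $k$-edge-colorable for every edge $e$. Its line graph is then vertex-critical with chromatic number $k+1$. The following conjecture from 2001 is restated in~\cite{KM21} as the assertion that these line graphs are strongly chromatic-choosable.

\begin{conj}[Mohar~\cite{M01}] \label{conj: Mohar}
If $G$ is an edge-critical graph with maximum degree $k$, then every bad $k$-assignment for $G$ is constant.
\end{conj}

For $k=2$ this is a familiar property of odd cycles. We are not aware of an earlier proof or counterexample for any $k \geq 3$.

\subsection{Outline of the Paper and Open Questions}

It is easy to find bad non-constant assignments if criticality is not required. For $k \geq 4$, a triangle whose sides have multiplicities $2$, $2$, and $k-2$ has maximum degree $k$ and needs $k+2$ colors. So, every $k$-assignment drawn from $[k+1]$ is bad. However, deleting one edge does not make this triangle $k$-edge-colorable. To disprove Conjecture~\ref{conj: Mohar} we need an obstruction that survives a change in the lists, yet is destroyed by the deletion of any single edge.

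In Section~\ref{wires} we build some gadgets from the Petersen graph. In Section~\ref{critical} we use them to replace a piece of a multigraph by an equivalent piece in which deleting one edge is as effective as deleting all of them. In Section~\ref{bad} we deduce that Conjecture~\ref{conj: Mohar} is false for every $k \geq 4$, and that a bad assignment can be very far from constant.

\begin{thm*}
For each $k \geq 4$ there is a constant $C_k$ with the following property. There are arbitrarily large edge-critical graphs with maximum degree $k$ that have a bad $k$-assignment in which each color belongs to the lists of at most $C_k$ edges.
\end{thm*}

At the other extreme are the assignments with just two distinct lists. Combining Section~\ref{bad} with a recoloring argument in Section~\ref{positive}, we settle this case completely.

\begin{thm*}
Let $S$ and $S'$ be distinct sets of $k$ colors. Consider the pairs $(G,L)$ where $G$ is an edge-critical graph with maximum degree $k$ and the set of lists used by $L$ is $\{S,S'\}$.
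\\
(i) If $k \leq 3$ or $|S \cap S'| \leq k/2$, then $G$ is always $L$-colorable.
\\
(ii) Otherwise, $L$ is bad for infinitely many of these pairs, and it is NP-complete to decide whether $G$ is $L$-colorable.
\end{thm*}

Since our graphs are not $k$-edge-colorable, they are consistent with the List Coloring Conjecture. Our construction also leaves two natural cases of Conjecture~\ref{conj: Mohar} open.

\vspace{5mm}
\noindent {\bf Question:} Does Conjecture~\ref{conj: Mohar} hold for $k=3$?

\vspace{5mm}
\noindent {\bf Question:} Does Conjecture~\ref{conj: Mohar} hold when $|E(G)| > k \lfloor |V(G)|/2 \rfloor$?
\vspace{5mm}

\section{Wires and Registers}\label{wires}

In Sections~\ref{wires}--\ref{bad} we fix $k \geq 4$. All multigraphs have maximum degree at most $k$, and unless lists are mentioned, a \emph{coloring} is a proper edge coloring from $[k]$. The \emph{deficiency} of a vertex $v$ is $k-d(v)$.

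We view each edge as two half-edges, one at each endpoint. A \emph{half-coloring} assigns colors from $[k]$ to the half-edges so that the half-edges at any vertex have distinct colors. An edge is \emph{broken} if its halves have different colors. Thus, a coloring is a half-coloring with no broken edge. A \emph{$g$-coloring} is a half-coloring in which $g$ is broken and no other edge is. We write $X(v)$ for the set of colors on no half-edge at $v$, and we say that $v$ \emph{misses} these colors. When we speak of the colors missed by a vertex of a gadget, we count only the edges of that gadget.

A \emph{wire} is a colorable multigraph with two specified vertices of deficiency one, its \emph{ends}, which miss the same color in every coloring. To \emph{insert} a wire into an edge $e=uu'$, delete $e$ and add two \emph{attaching edges} that join $u$ to one end and $u'$ to the other.

In a coloring of the result the attaching edges have equal colors, so we recover a coloring of the original multigraph. Conversely, by permuting colors we can color the wire so that its ends miss any desired color. Hence a half-coloring in which $e$ is unbroken extends with no new broken edge. If $e$ is broken, then it extends with the break moved to whichever attaching edge we choose.

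\subsection{The Basic Block}

The \emph{skeleton} is the 8-cycle $v_0v_1 \cdots v_7$ together with the chords $v_1v_5$ and $v_3v_7$. It is the Petersen graph with two adjacent vertices deleted. For $0 \leq \delta \leq k-3$, we obtain the multigraph $B_\delta$ from the skeleton by adding $k-3-\delta$ copies of the matching $M$ and $\delta$ copies of the matching $N$, where
\[
M=\{v_0v_1,\, v_2v_3,\, v_4v_5,\, v_6v_7\} \quad \text{and} \quad N=\{v_0v_7,\, v_1v_5,\, v_2v_3\}.
\]
The vertices of odd index have degree $k$. The vertices $v_0,v_2$ have deficiency $1$, and $v_4,v_6$ have deficiency $\delta+1$.

\begin{lem} \label{lem: block}
The following statements hold for $B_\delta$.
\\
(i) For every coloring there are a set $D$ of $\delta$ colors and colors $c,t \notin D$, possibly equal, such that
\[
X(v_0)=\{c\}, \quad X(v_4)=D \cup \{c\}, \quad X(v_2)=\{t\}, \quad X(v_6)=D \cup \{t\}.
\]
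(ii) Every such choice of $D$, $c$, and $t$ occurs in some coloring.
\\
(iii) Let $g$ be an edge, let $|D|=\delta$, and let $\alpha,\beta,t \notin D$ be distinct. There is a $g$-coloring in which the halves of $g$ have colors $\alpha$ and $\beta$ in some order, and
\[
X(v_0)=\{\alpha\}, \quad X(v_4)=D \cup \{\beta\}, \quad X(v_2)=\{t\}, \quad X(v_6)=D \cup \{t\}.
\]
\end{lem}

\begin{proof}
For (i), let $X(v_0)=\{c\}$ and $X(v_2)=\{t\}$. Both $M$ and $N$ have two edges on the 5-cycle $Z=v_1v_2v_3v_4v_5$. So, counting multiplicities, $B_\delta$ has an odd number of edges on $Z$. It follows that some color class has exactly one edge on $Z$. This class covers all vertices of odd index.

The class must match $v_3$ to $v_7$. Otherwise its edge on $Z$ is at $v_3$, which forces it to match $v_1$ to $v_0$ and $v_5$ to $v_6$, and then $v_7$ is uncovered. If its edge on $Z$ is $v_1v_2$ or $v_1v_5$, then the class covers neither $v_0$ nor $v_4$. If that edge is $v_4v_5$, then it covers neither $v_2$ nor $v_6$. Therefore,
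\begin{equation} \label{eq: block}
c \in X(v_4) \quad \text{or} \quad t \in X(v_6).
\end{equation}

Each color is missed by an even number of vertices. So, if $c=t$, then $X(v_4)=X(v_6)$, and (i) follows from~(\ref{eq: block}). If $c \neq t$, then the symmetric difference of $X(v_4)$ and $X(v_6)$ is $\{c,t\}$. These two sets have equal size, so (\ref{eq: block}) gives $X(v_4)-X(v_6)=\{c\}$ and $X(v_6)-X(v_4)=\{t\}$, as required.

For (ii) and (iii), we use three colors outside $D$ on the skeleton, one color of $D$ on each copy of $N$, and one of the remaining colors on each copy of $M$. So, it suffices to describe the skeleton. If $c=t$, give this color to the chords and alternate the other two colors on the 8-cycle. For the other cases consider the paths
\[
v_0v_7v_6v_5v_1v_2v_3v_4 \quad \text{and} \quad v_0v_1v_2v_3v_7v_6v_5v_4.
\]
The skeleton edges outside either path form a matching that covers all vertices except $v_2$ and $v_6$. Color this matching with $t$, and color the path $\beta,\alpha,\ldots,\beta$. Taking $\alpha=c$ completes (ii).

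Every skeleton edge lies on one of the two paths. Since parallel edges are interchangeable, for (iii) we may assume that $g$ lies on the path just colored. Now interchange $\alpha$ and $\beta$ on the half-edges of that path between the middle of $g$ and $v_4$.
\end{proof}

In particular, $B_0$ is a wire with ends $v_0,v_4$. Fix one edge $v_6v_7$ of $B_0$, and call it the \emph{control edge}. Suppose it is broken, with color $\alpha$ at $v_7$ and color $\beta$ at $v_6$, and let $\gamma$ be any third color. Each row of the following table extends this to the skeleton without breaking another edge; here $ij$ stands for $v_iv_j$. The copies of $M$ receive the other $k-3$ colors.
\begin{equation} \label{eq: table}
\begin{array}{ccccccccc|cc|cc}
01&12&23&34&45&56&70&15&37& X(v_0)&X(v_4)&X(v_2)&X(v_6)\\ \hline
\gamma&\alpha&\beta&\alpha&\gamma&\alpha&\beta&\beta&\gamma& \alpha&\beta&\gamma&\gamma\\
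\beta&\alpha&\gamma&\alpha&\beta&\alpha&\gamma&\gamma&\beta& \alpha&\gamma&\beta&\gamma\\
\alpha&\gamma&\beta&\alpha&\gamma&\alpha&\beta&\beta&\gamma& \gamma&\beta&\alpha&\gamma\\
\alpha&\gamma&\alpha&\beta&\alpha&\gamma&\beta&\beta&\gamma& \gamma&\gamma&\beta&\alpha
\end{array}
\end{equation}

By nesting copies of $B_0$ we get a wire whose ends are completely free once a particular edge is broken.

\begin{lem} \label{lem: T}
There is a wire $T$ with a specified control edge $f$ such that:
\\
(i) for each edge $g$, there is a $g$-coloring in which the ends miss different colors;
\\
(ii) for any $a,b \in [k]$, possibly equal, every assignment of distinct colors to the halves of $f$ extends to an $f$-coloring in which the first end misses $a$ and the second end misses $b$.
\end{lem}

\begin{proof}
Let $T_1=B_0$. For $j \geq 2$, obtain $T_j$ by inserting $T_{j-1}$ into the control edge of a new copy of $B_0$, with its first end joined to $v_7$. The ends of $T_j$ are the vertices $v_0,v_4$ of the new copy. Let $T=T_4$, and let $f$ be the control edge of $T_1$.

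We prove (i) for $T_j$ by induction. If $g$ is in the outermost copy of $B_0$, use Lemma~\ref{lem: block}(iii) and extend across the inserted wire, if there is one. If $g$ is an attaching edge of $T_{j-1}$, use the first row of~(\ref{eq: table}) and move the break to $g$. If $g$ is in $T_{j-1}$, use the induction hypothesis followed by the first row of~(\ref{eq: table}).

For (ii), we color the four copies from the inside out. By the first three rows of~(\ref{eq: table}), each copy can turn an ordered pair of distinct colors into any such pair that differs from it in at most one coordinate. Three steps take any such pair $(\alpha,\beta)$ to any other $(\alpha',\beta')$: choose $\gamma \notin \{\alpha,\alpha'\}$ and pass through $(\alpha,\gamma)$ and $(\alpha',\gamma)$. If $a \neq b$, go to $(a,b)$ and finish with the first row. If $a=b$, go to a pair that avoids $a$ and finish with the fourth row.
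\end{proof}

\subsection{Registers}

Next we construct wires that also hold information. For $1 \leq p,q \leq k-2$, the \emph{register} $R(p,q)$ will be a wire with the following specified vertices besides its ends. It has two \emph{hubs}, of deficiencies $p$ and $q$. It has $p+q-2$ \emph{ports}, each of deficiency one, of which $p-1$ belong to the first hub and $q-1$ belong to the second.

A \emph{setting} consists of a color $t$ and a color for each port, such that the ports of each hub have distinct colors different from $t$. A half-coloring \emph{realizes} the setting if each port misses its own color, and each hub misses exactly $t$ and the colors of its ports.

\begin{lem} \label{lem: register}
There is a register $R(p,q)$ in which every edge has an endpoint of degree $k$, and which has the following properties.
\\
(i) Every coloring realizes some setting.
\\
(ii) For each color $\alpha$, every setting is realized by a coloring in which both ends miss $\alpha$.
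\\
(iii) For each edge $g$ and distinct colors $\alpha,\beta$, every setting is realized by a $g$-coloring in which the first end misses $\alpha$ and the second end misses $\beta$.
\end{lem}

\begin{proof}
Begin with $B_0$, with ends $v_0,v_4$ and hubs $v_2,v_6$. We \emph{grow} a hub $u$ of deficiency $\delta \leq k-3$ as follows. Delete an edge $e=uu'$ and take a new copy of $B_\delta$. Join $u'$ to its $v_0$ by one edge, and join $u$ to its $v_4$ by $\delta+1$ parallel edges. Now $u$, $v_0$, and $v_4$ have degree $k$. The new $v_6$ replaces $u$ as a hub and inherits its ports, and the new $v_2$ is one more port of this hub. Grow the hubs until their deficiencies are $p$ and $q$, and call the result $R_0$.

We record three facts about a growth step.

(a) In a coloring after the step, Lemma~\ref{lem: block}(i) shows that $u'v_0$ has some color $c$ and the edges $uv_4$ have the colors $D \cup \{c\}$. Giving $e$ the color $c$ yields a coloring before the step in which $X(u)=D$. The new port misses some $t' \notin D$, and the new hub misses $D \cup \{t'\}$.

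(b) Consider a half-coloring before the step with $X(u)=D$ and $e$ unbroken, and let $t' \notin D$. By Lemma~\ref{lem: block}(ii), it extends with no new broken edge so that the new port misses $t'$ and the new hub misses $D \cup \{t'\}$.

(c) Suppose instead that $e$ is broken, with color $\alpha'$ at $u'$ and color $\beta'$ at $u$, where $\alpha',\beta' \notin D \cup \{t'\}$. Then we can obtain the same missing colors as in (b) with the break moved to any chosen new edge, still with colors $\alpha'$ and $\beta'$. For an edge of $B_\delta$ use Lemma~\ref{lem: block}(iii). For $u'v_0$ use Lemma~\ref{lem: block}(ii) with $c=\beta'$, and for an edge $uv_4$ use it with $c=\alpha'$.

By (a), (b), and Lemma~\ref{lem: block} for the initial $B_0$, the multigraph $R_0$ is a wire satisfying (i) and (ii).

We claim that for each edge $g$ of $R_0$, every setting is realized by a $g$-coloring in which the ends miss \emph{some} two distinct colors. Let $h$ be the hub of $R_0$ in whose growth $g$ was created, or either hub if $g$ is in the initial $B_0$. The setting requires $h$ to miss at most $k-2$ colors, so we may choose two other colors $\alpha',\beta'$. Apply Lemma~\ref{lem: block}(iii) to the initial $B_0$ with $\alpha',\beta',t$. The edge we break is $g$ if $g$ is in this block, and otherwise it is the first edge deleted in the growth of $h$. Using (c), pass the break from each deleted edge to the next until the step that creates $g$, and then pass it to $g$. Use (b) at all other steps. This proves the claim.

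Finally, obtain $R(p,q)$ by inserting $R_0$ into the control edge of $T$, and take the ends of $T$ as its ends. Properties (i) and (ii) persist. If $g$ is in $R_0$, then (iii) follows from the claim and Lemma~\ref{lem: T}(ii). For any other $g$, apply Lemma~\ref{lem: T}(i) to $g$, or to the control edge if $g$ is an attaching edge of $R_0$. Permute colors so that the ends miss $\alpha$ and $\beta$. Then color $R_0$ with the required setting, using (ii) for $R_0$.

Each edge of a block has an endpoint of odd index, and each other edge has as an endpoint some $v_0$ or $v_4$ whose degree has been raised to $k$. This gives the statement on degrees.
\end{proof}

We write $R(p)$ for $R(p,1)$ with its second hub regarded as a $p^{th}$ port. So, $R(p)$ has one hub and $p$ ports. A setting is simply a choice of distinct colors for the ports, and the hub misses exactly these colors.

\vspace{3mm}
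{\bf Historical Remarks:} The skeleton is the piece of the Petersen graph used in the dot product of Isaacs~\cite{I75}. The growth step is a form of the Haj\'os join, which Jakobsen~\cite{J73} applied to edge-critical graphs. Petersen graphs with multiple edges go back to Meredith~\cite{M73}; see Gr\"unewald and Steffen~\cite{GS99} for related constructions of edge-critical graphs. Carrying information by whether two edges have equal colors is the idea behind the reductions of Holyer~\cite{H81} and of Leven and Galil~\cite{LG83}.

\section{Making Every Edge Critical}\label{critical}

A \emph{decomposition} of a multigraph is a sequence of nonempty submultigraphs without isolated vertices, its \emph{parts}, whose edge sets partition its edge set. A vertex is \emph{shared} if it lies in more than one part. The goal of this section is the following result.

\begin{thm} \label{thm: transfer}
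Let $H_1,\ldots,H_m$ be a decomposition of a multigraph $H$ of maximum degree at most $k$. Suppose that:
\\
(a) $H$ is not $k$-edge-colorable;
\\
(b) $H-E(H_i)$ is $k$-edge-colorable for each $i$;
\\
(c) each shared vertex has degree at least $2$ in every part that contains it.
\\
Then there is a simple edge-critical graph $G$ with maximum degree $k$, and a decomposition $G_1,\ldots,G_m$ of $G$, with the following property. For all $k$-sets $S_1,\ldots,S_m$, the graph $G$ can be colored with the list $S_i$ on the edges of $G_i$ if and only if $H$ can be colored with the list $S_i$ on the edges of $H_i$. Moreover, for fixed $k$ we have $|E(G_i)|=\Theta(|E(H_i)|)$, and $G$ can be constructed in polynomial time.
\end{thm}

The proof uses two lemmas. The first produces one edge whose breaking removes all constraints. The second gives this power to every edge.

\begin{lem} \label{lem: control}
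Let $H$ be a multigraph with at least one edge. There is a multigraph $H'$ that contains the vertices of $H$, with the same half-edges at these vertices, and that has a control edge $f$ such that:
\\
(i) a half-coloring of $H$ extends to a coloring of $H'$ if and only if it has no broken edge;
\\
(ii) every half-coloring of $H$ extends to an $f$-coloring of $H'$.
\end{lem}

\begin{proof}
Insert a copy of $T$ into each edge of $H$, and let $g_1,\ldots,g_n$ be the control edges of these copies. Let $f_1=g_1$. For $i=2,\ldots,n$, take a new copy of $B_0$ and insert it both into $f_{i-1}$, using $v_0,v_4$, and into $g_i$, using $v_2,v_6$. Let $f_i$ be its control edge. Call the result $H'$, and let $f=f_n$.

By Lemma~\ref{lem: block}(i) and (ii), each double insertion acts as two wires whose colors may be chosen independently. Since $T$ is a wire, (i) follows.

For (ii), break $f_n$ in any way. If $i \geq 2$ and $f_i$ is broken, the second row of~(\ref{eq: table}) colors its block with $X(v_0) \neq X(v_4)$ and $X(v_2) \neq X(v_6)$. Give each of the four attaching edges the color missed by its endpoint in this block. The effect on the rest of the multigraph is that of breaking both $f_{i-1}$ and $g_i$. Continuing downward, we have in effect broken all of $g_1,\ldots,g_n$. Now Lemma~\ref{lem: T}(ii) lets us complete each copy of $T$ to agree with the given half-coloring of $H$.
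\end{proof}

Given a set $W$ of vertices, the \emph{trace} of a half-coloring is the family $(Y_w)_{w \in W}$, where $Y_w$ is the set of colors on the half-edges at $w$.

\begin{lem} \label{lem: fragile}
Let $H$ be a nonempty multigraph without isolated vertices, and let $W$ be a set of vertices with $2 \leq d_H(w) \leq k-2$ for each $w \in W$. There is a multigraph $H^*$ that contains $W$, with the same degrees on $W$, such that:
\\
(i) the colorings of $H$ and the colorings of $H^*$ have the same set of traces;
\\
(ii) for each edge $g$ of $H^*$, every family of sets $Y_w \subseteq [k]$ with $|Y_w|=d_H(w)$ is the trace of a $g$-coloring of $H^*$;
\\
(iii) every edge of $H^*$ has an endpoint of degree $k$.
\end{lem}

\begin{proof}
For each $w \in W$, add to $H$ a new vertex $\overline{w}$ joined to $w$ by $k-d_H(w)$ parallel edges. Apply Lemma~\ref{lem: control} to the result, obtaining a multigraph $K$ with control edge $f$. The families $(X(\overline{w}))_{w \in W}$ that arise from colorings of $K$ are exactly the traces of colorings of $H$. Also, every family as in (ii) arises in this way from an $f$-coloring of $K$.

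The idea is to imitate $K$ by registers, and to route the edge $f$ through all of these registers in series. A break anywhere will then act as a break in $f$. The construction has three steps.

\emph{Nodes.} For each $w \in W$, the node of $\overline{w}$ is a copy of $R(k-d_H(w))$. Its hub has degree $d_H(w)$, and this hub is the vertex $w$ of $H^*$. For every other vertex of $K$, including the original vertices of $W$, the node consists of copies of $R(2)$ and $R(k-2)$ with their hubs identified. Half-colorings of these two registers are compatible exactly when the hubs miss complementary sets. For half-colorings that realize settings, this means that the $k$ ports miss distinct colors. Assign to the half-edges at each vertex of $K$ distinct ports of its node.

\emph{Links.} A link consists of a copy of $R(2,2)$ with each of its hubs identified with the hub of a separate copy of $R(k-2)$. The $k-1$ ports belonging to either identified hub form a \emph{side} of the link. By Lemma~\ref{lem: register}(i), in every coloring of a link there is a color $t$ such that the ports on each side miss the colors of $[k]-\{t\}$, one each. Conversely, any bijections from the two sides to $[k]-\{t\}$ determine settings of the three registers that are compatible at the hubs.

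Take a link for each edge $e \neq f$ of $K$. Let $x$ and $y$ be the node ports assigned to the halves of $e$. Move the $k-1$ half-edges at $x$ to the $k-1$ ports on one side of the link, one to each port, and delete $x$. Do the same with $y$ and the other side. We still regard the moved edges as belonging to their original registers.

\emph{The spine.} List all registers in all nodes and links as $R_1,\ldots,R_n$. Let $x_f,y_f$ be the node ports assigned to the halves of $f$. Add \emph{spine edges} from $x_f$ to the first end of $R_1$, from the second end of $R_i$ to the first end of $R_{i+1}$ for each $i<n$, and from the second end of $R_n$ to $y_f$.

This completes $H^*$. Every edge is a spine edge or belongs to a register, and the ends of the registers now have degree $k$. So, (iii) holds.

Consider a coloring of $H^*$. It induces a coloring of each link. Hence, for $e$, $x$, and $y$ as above, there is a color $t$ such that the half-edges moved from $x$ have the distinct colors of $[k]-\{t\}$, and so do those moved from $y$. Restoring the deleted ports therefore gives a coloring of each node, with $x$ and $y$ missing the same color. Now every register is properly colored. Since registers are wires, all spine edges have one color, and both $x_f$ and $y_f$ miss this color in their nodes. Give each edge of $K$ the color missed by its two ports. This is a coloring of $K$, and the colors at $w$ in $H^*$ form the set $X(\overline{w})$. So, the trace is also the trace of a coloring of $H$.

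We prove the other direction of (i) together with (ii). Start from a coloring of $K$ for (i), and from an $f$-coloring of $K$ for (ii), in which $(X(\overline{w}))_{w \in W}$ is the desired family. Let $\alpha$ and $\beta$ be the colors of the halves of $f$ assigned to $x_f$ and $y_f$.

For (i) we have $\alpha=\beta$, and we give all spine edges this color. For (ii), use $\alpha$ along the spine until we reach $g$ or the register containing $g$, and use $\beta$ afterward. If $g$ is itself a spine edge, it is broken at this change. By Lemma~\ref{lem: register}(ii) and (iii), each register can now be completed so as to realize \emph{any} setting, with no broken edge other than $g$.

Complete the nodes first. Give each assigned port the color of its half-edge in $K$, and give the unassigned ports of a node the remaining colors, one each. For each edge $e \neq f$ of $K$, say of color $t$, the half-edges at each of its two ports then have the colors $[k]-\{t\}$. These colors determine compatible settings for the registers in the link of $e$. Completing the links with these settings gives the required coloring or $g$-coloring of $H^*$.
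\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: transfer}]
Let $W_i$ be the set of shared vertices in $H_i$. By (c), their degrees in $H_i$ are between $2$ and $k-2$. Let $H_i^*$ be given by Lemma~\ref{lem: fragile}, and let $F$ be the union of the $H_i^*$, taken to be disjoint apart from the shared vertices. Then $F$ has maximum degree $k$.

Whether colorings of the parts fit together depends only on their traces. Lemma~\ref{lem: fragile}(i) holds with any $k$-set $S_i$ in place of $[k]$. So, $F$ is colorable from $S_1,\ldots,S_m$ if and only if $H$ is. In particular, $F$ is not $k$-edge-colorable by (a).

Let $g$ be an edge of $H_i^*$. By (b) and Lemma~\ref{lem: fragile}(i), we can color the union of the other parts of $F$. This leaves at least $d_{H_i}(w)$ unused colors at each $w \in W_i$. Lemma~\ref{lem: fragile}(ii) then extends the coloring to $F-g$. Thus, $F$ is edge-critical.

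We remove parallel edges with Meredith's operation~\cite{M73}. It is known to preserve criticality~\cite{GS99}, and we include the short argument. Let $v$ be an unshared vertex of degree $k$, lying in part $i$. Replace $v$ by a copy of $K_{k,k-1}$, placed in part $i$, and move the edges at $v$ to distinct vertices of its larger side. In a coloring of $K_{k,k-1}$ with $k$ colors, the vertices of the larger side miss distinct colors. Such colorings exist, and by permuting colors the missed colors can be prescribed. So, colorability from $S_1,\ldots,S_m$ is unchanged, and deleting an old edge still leaves a colorable multigraph.

Now consider a new edge $ab$ with $a$ in the larger side, and let $e$ be the old edge moved to $a$. Color the old multigraph minus $e$. Let $v$ miss $\beta$, and let the other endpoint of $e$ miss $\alpha$; necessarily $\alpha \neq \beta$. Extend to $K_{k,k-1}$ so that $a$ misses $\beta$. By the symmetry of the smaller side we may assume that $ab$ has color $\alpha$. Delete $ab$ and color $e$ with $\alpha$. This shows that criticality is preserved.

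Apply the operation at every unshared vertex of degree $k$ in $F$ to obtain $G$. By Lemma~\ref{lem: fragile}(iii), $G$ is simple. For fixed $k$, each stage of the construction uses a bounded number of gadgets of bounded size for each vertex and edge. The claims on size and running time follow.
\end{proof}

\section{Bad Assignments That Are Not Constant}\label{bad}

\begin{cor} \label{cor: false}
Conjecture~\ref{conj: Mohar} is false for every $k \geq 4$.
\end{cor}

\begin{proof}
Let $H$ be the triangle whose sides $H_1,H_2,H_3$ have multiplicities $2$, $2$, and $k-2$. Its $k+2$ edges are pairwise adjacent, and any two sides have at most $k$ edges in total. So, Theorem~\ref{thm: transfer} applies. Take $S_1=S_2=[k]$ and $S_3=\{2,\ldots,k+1\}$. These lists contain only $k+1$ colors, so neither $H$ nor $G$ is colorable from them.
\end{proof}

We now strengthen this in two directions.

\subsection{Two Lists}

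We use the following result of Holyer~\cite{H81} for $t=3$ and of Leven and Galil~\cite{LG83} in general: for each fixed $t \geq 3$, it is NP-complete to decide whether a $t$-regular graph is $t$-edge-colorable.

\begin{thm} \label{thm: hard}
Let $k \geq 4$, and let $S$ and $S'$ be distinct $k$-sets with $|S \cap S'|>k/2$. Deciding whether $G$ is $L$-colorable is NP-complete even when $G$ is an edge-critical graph with maximum degree $k$ and the set of lists used by $L$ is $\{S,S'\}$. Moreover, $L$ is bad for infinitely many such inputs.
\end{thm}

\begin{proof}
Let $C=S \cap S'$, $t=|C|$, and $s=k-t$. Then $t \geq 3$ and $t>s \geq 1$.

Define a multigraph $Q$ as follows. Its edges with list $S$ are $t-1$ edges $pq$, $s$ edges $pr$, one edge $pz$, and $t-s-1$ pendant edges at $r$. Its edges with list $S'$ are $s+1$ edges $qr$. Each of $p,q,r$ has degree $k$.

The triangle $pqr$ has $k+s=|S \cup S'|$ edges, so a coloring from the lists uses every color on it. The color of $pz$ must then appear on an edge $qr$, and hence it lies in $C$. Conversely, $pz$ can receive any $c \in C$. To see this, use $\{c\} \cup (S'-C)$ on $qr$, use $C-\{c\}$ on $pq$, use $S-C$ on $pr$, and color the pendant edges at $r$ from $C-\{c\}$.

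An \emph{$S$-blocker} at a vertex $u$ consists of $t$ new copies of $Q$ with their vertices $z$ identified, together with $s$ edges $zu$ with list $S$. A blocker is colorable from its lists, and in every such coloring the edges $zu$ use exactly $S-C$. An \emph{$S'$-blocker} is defined by interchanging $S$ and $S'$.

Given a $t$-regular graph $F$, construct $H$ as follows. Replace each edge $vv'$ by a path $v\,y\,u\,u'\,y'\,v'$ whose consecutive multiplicities are $1,\,t-1,\,1,\,t-1,\,1$. The edges $vy$ and $y'v'$ have list $S$, and the others have list $S'$. Add a pendant edge with list $S$ at each of $y$ and $y'$. Add an $S'$-blocker at each of $u$ and $u'$, and add one $S$-blocker at each vertex of $F$. Then $H$ has maximum degree $k$.

The blockers force all edges of the paths to use colors from $C$. The multiplicities then force $vy$, $uu'$, and $y'v'$ to have the same color. Hence a coloring of $H$ from its lists gives a $t$-edge-coloring of $F$. Conversely, a coloring of $F$ from $C$ extends to $H$, with a color of $S-C$ on the pendant edges at $y$ and $y'$.

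Decompose $H$ into two parts according to the lists. Condition (a) of Theorem~\ref{thm: transfer} holds because of the triangles with $k+s$ edges. The simple graph underlying each part is a forest, so (b) holds by K\"onig's edge coloring theorem. A shared vertex has degrees $t-1$ and $s+1$, or degrees $t-1$ and $2$, in the two parts. So, (c) holds.

Theorem~\ref{thm: transfer} now gives, in polynomial time, an input of the required kind that is colorable if and only if $F$ is $t$-edge-colorable. Membership in NP is clear. The last statement follows since infinitely many $t$-regular graphs are not $t$-edge-colorable.
\end{proof}

\subsection{Lists in Which Every Color Is Rare}

In the examples so far, more than half of each list is common to all the edges. This feature is not necessary.

\begin{thm} \label{thm: rare}
For each $k \geq 4$ there is a constant $C_k$ with the following property. There are arbitrarily large edge-critical graphs with maximum degree $k$ that have a bad $k$-assignment in which each color belongs to the lists of at most $C_k$ edges.
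\end{thm}

We will change the lists one color at a time along a long chain of parts. The next lemma keeps the effects of these changes from accumulating. Let $U$ consist of two vertices, called \emph{inputs}, joined by $k-2$ parallel edges. Let $P$ be a path on three vertices with both edges doubled, and call its two vertices of degree $2$ \emph{outputs}. In every coloring, the color sets at the inputs of $U$ are equal, and the color sets at the outputs of $P$ are disjoint.

\begin{lem} \label{lem: repeater}
There is a multigraph $J$ with two inputs of degree $k-2$ and two outputs of degree $2$ such that:
\\
(i) if a coloring has different color sets at the inputs, then it has disjoint color sets at the outputs;
\\
(ii) any two $(k-2)$-subsets of $[k]$ occur at the inputs in some coloring;
\\
(iii) some coloring has equal color sets at the inputs and equal color sets at the outputs.
\end{lem}

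\begin{proof}
Apply Lemma~\ref{lem: control} to obtain $U'$ and $P'$, with control edges $f_U$ and $f_P$. Insert a copy $R$ of $R(k-2)$ into $f_P$. The hub of $R$ has degree $2$. Delete $f_U$, move the two half-edges at the hub to the two endpoints of $f_U$, one to each, and delete the hub. The result is $J$. The two hub edges play the role of the halves of $f_U$.

If the input sets differ, then the hub edges have different colors by Lemma~\ref{lem: control}(i). Restoring the hub gives a coloring of the wire $R$, so its attaching edges have equal colors. We obtain a coloring of $P'$, and hence of $P$. This proves (i).

For (ii), take an $f_U$-coloring of $U'$ with the given input sets. Color $R$, permuting colors so that the hub edges agree with the halves of $f_U$. Then color $P'$ so that $f_P$ has the color missed by the ends of $R$.

For (iii), take an $f_P$-coloring of $P'$ with equal output sets. Let $g$ be a hub edge. By Lemma~\ref{lem: register}(iii), $R$ has a $g$-coloring whose ends miss the colors of the corresponding halves of $f_P$. Recolor the half of $g$ at the hub to match its other half. The two hub edges now have the same color, since otherwise we would have a coloring of $R$ whose ends miss different colors. Finish with a coloring of $U'$ in which $f_U$ has this color.
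\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rare}]
Let $m \geq 3$. Let $H_1=P$, let $H_2,\ldots,H_{m-1}$ be copies of $J$, and let $H_m=U$. Form $H$ by identifying the two outputs of $H_i$ with the two inputs of $H_{i+1}$ for each $i<m$.

We claim that $H$ is not colorable from any $k$-sets $S_1,\ldots,S_m$ satisfying $|S_i-S_{i+1}| \leq 1$ for all $i<m$. Suppose there is such a coloring. The output sets of $H_1$ are disjoint. If the output sets of $H_i$ are disjoint, then together they contain at least three colors of $S_{i+1}$. No $(k-2)$-subset of $S_{i+1}$ avoids all three, so the input sets of $H_{i+1}$ differ. By Lemma~\ref{lem: repeater}(i) and induction, the input sets of $H_m$ differ. This is impossible, which proves the claim.

In particular, condition (a) of Theorem~\ref{thm: transfer} holds. Condition (c) is clear. For (b), delete the edges of $H_j$. Color the parts before $H_j$ in order, using Lemma~\ref{lem: repeater}(ii). Color each copy of $J$ after $H_j$ as in Lemma~\ref{lem: repeater}(iii), and color $H_m$ in any way if $j<m$. By permuting colors in these later parts in order, we can make each input set complementary to the preceding output set.

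Apply Theorem~\ref{thm: transfer}, and let $S_i=\{i,i+1,\ldots,i+k-1\}$. By the claim, the resulting assignment for $G$ is bad. Each color occurs in at most $k$ of the sets $S_i$, and $|E(G_i)|$ is bounded in terms of $k$. Since $m$ is arbitrary, we are done.
\end{proof}

\section{Sharpness for Two Lists}\label{positive}

We finish by showing that neither $k \geq 4$ nor $|S \cap S'|>k/2$ can be weakened in Theorem~\ref{thm: hard}. In this section $k$ is any positive integer. The next result does not require criticality. Its proof starts from an extremal improper coloring, as does Fournier's proof of Vizing's Theorem~\cite{F73}.

\begin{thm} \label{thm: half}
Let $G$ be a multigraph of maximum degree at most $k$ with a decomposition into two $k$-edge-colorable parts $G_1$ and $G_2$. If $S$ and $S'$ are $k$-sets with $|S \cap S'| \leq k/2$, then $G$ can be colored with the list $S$ on $G_1$ and the list $S'$ on $G_2$.
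\end{thm}

\begin{proof}
Let $t=|S \cap S'|$. Call the colors $1,\ldots,t$ \emph{common} and the other colors of $[k]$ \emph{private}. A map $E(G) \to [k]$ is \emph{admissible} if it is proper on each part. Let $n_c(v) \in \{0,1,2\}$ be the number of edges of color $c$ at $v$. A \emph{conflict} is a pair $(v,c)$ with $n_c(v)=2$.

It suffices to find an admissible map whose conflicts all have private colors. We can then rename the common colors as $S \cap S'$, and rename the private colors as $S-S'$ on $G_1$ and as $S'-S$ on $G_2$. Start with an admissible map that has as few conflicts as possible. We call any such map \emph{optimal}.

Given two colors $c$ and $d$, pair the edges of these colors at each vertex $v$ as follows. First, in each part that has edges of both colors at $v$, pair those edges. Then, if two unpaired edges of different colors remain, pair them. Exactly $|n_c(v)-n_d(v)|$ edges are left unpaired at $v$. The pairings divide the edges of colors $c$ and $d$ into alternating trails. \emph{Switching} a trail, that is, interchanging $c$ and $d$ on it, preserves admissibility. It changes the counts only where the trail ends in an unpaired edge.

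Suppose a trail has its two ends at different vertices. At each end, up to the order of the two colors, switching has one of the effects
\[
(1,0) \to (0,1), \qquad (2,1) \to (1,2), \qquad (2,0) \to (1,1)
\]
on the counts. The first two preserve the number of conflicts, and the third decreases it. So, for an optimal map the third cannot occur, and switching preserves optimality. In particular, if $n_c(v)=2$ and $n_d(v)=0$, then the two unpaired edges at $v$ are the ends of a single trail. Switching that trail shows the following.

\vspace{2mm}
\noindent $(*)$ \emph{If an optimal map has $n_c(v)=2$ and $n_d(v)=0$, then there is an optimal map in which these two counts are interchanged and all other counts are the same.}
\vspace{2mm}

Call $c$ \emph{irregular} at $v$ if $n_c(v) \neq 1$. Since $2t \leq k$, the pairs $\{i,t+i\}$ for $i \in [t]$ are disjoint subsets of $[k]$, each with one common and one private color. If $n_i(v)+n_{t+i}(v)$ is even, then both or neither of these colors are irregular at $v$. If it is odd, then exactly one is irregular. In that case $v$ is an end of exactly one trail for this pair, and the other end is a different vertex. Switching this trail changes which of the two colors is irregular at $v$.

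Form an auxiliary multigraph on $V(G)$ with one edge joining the ends of each such trail, over all $i \in [t]$. Orient it so that the indegree and outdegree of each vertex differ by at most one. This is possible by pairing up the vertices of odd degree with temporary edges and following Euler tours. Switch each trail, if necessary, so that its private color is the irregular one at its head. These switches do not interfere with each other, and the map remains optimal. At each vertex, the number of irregular common colors now exceeds the number of irregular private colors by at most one.

Suppose that $v$ has $j$ conflicts. Since $\sum_c n_c(v) \leq k$, at least $j$ colors are absent at $v$. So, at least $2j$ colors are irregular at $v$, and at least $j$ of them are private. If some conflict at $v$ has a common color $c$, then at most $j-1$ conflicts at $v$ have private colors. Hence some private color $d$ has $n_d(v)=0$. Applying $(*)$ reduces the number of conflicts with common colors, and it does not change the set of irregular colors at any vertex. We repeat this until all conflicts have private colors.
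\end{proof}

\begin{cor} \label{cor: positive}
Let $G$ be an edge-critical graph with maximum degree $k$, and let $L$ be a $k$-assignment that uses exactly two distinct lists $S$ and $S'$. If $k \leq 3$ or $|S \cap S'| \leq k/2$, then $G$ is $L$-colorable.
\end{cor}

\begin{proof}
Decompose $G$ into two parts according to the lists. Each part omits an edge of $G$, so it is $k$-edge-colorable. If $|S \cap S'| \leq k/2$, then Theorem~\ref{thm: half} applies.

Suppose that $k \leq 3$. An edge-critical graph is connected, so there is a shared vertex $v$. As $d(v) \leq 3$, some edge $e=uv$ is the only edge of its part at $v$. Color $G-e$ from $[k]$, and give $e$ a color missed by $u$. This map is admissible and has just one conflict. Since $S \neq S'$, we may permute the colors so that this conflict has a private color. Renaming the colors as in the proof of Theorem~\ref{thm: half} gives an $L$-coloring.
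\end{proof}

Together, Theorem~\ref{thm: hard} and Corollary~\ref{cor: positive} prove the second theorem stated in Section~\ref{intro}.

\end{document}
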